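# Capacity and Energy Efficiency of Massive MIMO Wireless Powered Communication Networks Without Prior Channel Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a wireless powered communication network in which a station with $M$ antennas charges $K$ users and receives their data over reciprocal block-fading channels that it does not know in advance. Everything the station learns about the channels is paid for with harvested energy. We determine the capacity region under time-division access, and hence the maximum energy efficiency, as $M\to\infty$ with a block length proportional to $M$. The converse covers all codes and all adaptive schemes for training, feedback, scheduling, and beamforming. It holds even if the users know their channels and see everything the station receives. A user can sustain a positive rate per antenna if and only if its loop gain $\Lambda$ exceeds one. For one user with a fixed frame and no user circuit power, we obtain the capacity in closed form at every bandwidth and achieve it without pilots. At large enough bandwidth it equals $\Lambda-1-\ln\Lambda$ nats per antenna per block. In this power-limited regime we also determine the multiuser region under arbitrary simultaneous access.

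## I. Introduction

In a wireless powered communication network (WPCN), a station charges its users by wireless energy transfer (WET), and the users spend that energy on uplink transmission [1], [2]. Propagation loss makes WET wasteful unless an antenna array focuses the energy, and focusing requires channel state information (CSI). The design is therefore circular. The station needs CSI to deliver energy, and the users need energy to deliver CSI.

Earlier work falls into two groups. The first takes CSI as given and allocates resources. Throughput is maximized in [2] for a single antenna and in [3] for an array. Wu *et al.* [1] maximize the energy efficiency (EE) and assume perfect CSI in order to obtain an upper bound. Their first open problem is to find the CSI acquisition strategy that maximizes the EE. The second group accounts for CSI but fixes the protocol. Zeng and Zhang [4] optimize uplink pilots for net harvested energy, and Yang *et al.* [5] optimize a pilot, WET, and data frame for throughput. Related designs treat outage [6], EE [7], and limited feedback [8]. These results are lower bounds, and their benchmark is perfect CSI. To our knowledge, no converse accounts for the cost of CSI over all protocols.

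Information theory has treated the two halves of the loop separately. Capacity results for energy harvesting [9] and remotely powered [10] transmitters assume a known channel. Results for unknown channels assume an external power supply [11], [12]. With many antennas and feedback, the bounds in [13] concern the scaling of the beamforming gain.

We solve the joint problem for large arrays. Our model keeps the time-division access, peak power limit, circuit powers, and energy storage of [1], and departs from it in three ways. First, one $M$-antenna station both charges and listens, as in [4], [5]. Second, the station has no free CSI. Third, no protocol or rate formula is assumed. Our contributions are as follows.

- We determine the limiting region of data rates, stored energies, and station energy consumption (Theorem 1). The converse shows that, within a block, feedback and transmitter CSI can neither increase the information that the array collects nor reduce the part of it spent on the channel.
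- We prove that no protocol gives a user a positive rate per antenna when its loop gain is at most one (Corollary 1). We obtain closed forms for one user at every bandwidth (Theorem 2) and for $K$ power-limited users with unrestricted access (Theorem 3).
- We determine the maximum EE and an optimal CSI acquisition strategy (Theorem 4). Users transmit first, their decoded data serve as pilots, and the station then charges at most one of them. This answers the open problem of [1] for large reciprocal arrays.

Section II gives the model. Section III treats capacity and Section IV treats EE. Section V evaluates the formulas, and Section VI concludes. Logarithms are natural, and $\hat h=h/\|h\|$.

## II. System Model and Preliminaries

### A. System Model

Communication lasts $L$ blocks. In each block, user $k$ has channel $\sqrt{\beta_k}\,h_k$, where the vectors $h_k\sim\mathcal{CN}(0,I_M)$ are independent across users and blocks. At each step the station either radiates a vector, assigns one uplink symbol to one user, or ends the block. Its decision may depend on everything it has received so far. After normalization, a symbol $s$ of user $k$ is received as

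$$y=h_ks+z,\qquad z\sim\mathcal{CN}(0,I_M).\tag{1}$$

The users have independent uniform messages $W_k$, and all nodes share common randomness. We consider two classes of users.

- An *informed* user's symbol may depend on its message, its present and past channel vectors, and everything the station has received so far. This includes anything that it could learn from the downlink or from its own battery.
- An *uninformed* user's symbol may depend on the same data, except for its present channel vector.

In a given block, let user $k$ be assigned $M\tau_k$ symbols, and put $\tau=\sum_k\tau_k$. Let $X=\sum xx^H$, summed over the radiated vectors, and put $E=\operatorname{tr}X$. Every block must satisfy $(\tau,E)\in\mathcal A$. The set $\mathcal A\subset\mathbb R_+^2$ is compact and convex, has nonempty interior, and is closed under decreasing either coordinate. Its largest coordinates are $\bar\tau$ and $\bar E$.

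The set $\{\tau+E/P\le\bar\tau\}$ models free time allocation under a peak power $P$, as in [1]. The rectangle $[0,\bar\tau]\times[0,\bar E]$ is a *fixed frame*.

### B. Power Consumption Model

Let $N_0$ be the noise energy per symbol, $\eta$ the harvesting efficiency, and $\varsigma$ the users' amplifier efficiency. We measure the energy of user $k$ in units of $N_0/(\varsigma\beta_k)$ joules and that of the station in units of $1/M$ joules. In one block, user $k$ then harvests

$$H_k=\frac{\lambda_k}{M}\,h_k^HXh_k,\qquad \lambda_k=\frac{\eta\varsigma\beta_k^2}{N_0}.\tag{2}$$

Each assigned symbol costs the user $|s|^2+p_k/M$, where $p_k\ge0$ accounts for its circuits. Batteries have unlimited size and a fixed initial charge. A user that cannot pay for a symbol sends zero. The station consumes

$$g(\tau,E)=g_0+g_1\tau+g_2E,\qquad g_0>0,\quad g_1,g_2\ge0,\tag{3}$$

per block, which covers its static, receiver, and amplifier consumption.

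The parameters $K,\lambda_k,p_k,\mathcal A,g$ are fixed as $M\to\infty$. The radiated energy thus falls like $1/M$ joules, which is the scale on which array gain and CSI cost compete. If the station can radiate at most $E_{\max}$ joules per block, the *loop gain* of user $k$ is

$$\Lambda_k=\lambda_k\bar E=\eta\varsigma\beta_k^2ME_{\max}/N_0.\tag{4}$$

*Definition 1:* A nonnegative triple $(\mathbf R,\mathbf b,\Gamma)$ is *achievable* if there are protocols with $L\to\infty$ and $\lceil e^{LMR_k}\rceil$ messages for user $k$ such that:

1. the expected consumption of the station per block is at most $\Gamma+o(1)$;
2. with probability tending to one, all messages are decoded, every assigned symbol is paid for, and battery $k$ ends with at least $Lb_k$.

Let $\mathcal C_M$ be the set of achievable triples. The maximum EE is $EE_M=\sup_{\mathcal C_M}\sum_kR_k/\Gamma$, which corresponds to $M^2EE_M$ nats per joule.

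### C. Information Carried by One Link

For $u,\tau\ge0$, define $c(u,0)=0$ and, for $\tau>0$,

$$c(u,\tau)=\begin{cases}u-\ln(1+u),&u\le\sqrt\tau,\\[4pt] \dfrac\tau u-\ln\Big(1+\dfrac\tau u\Big)+\tau\ln\dfrac{u(u+\tau)}{\tau(1+u)},&u>\sqrt\tau.\end{cases}\tag{5}$$

Put $J(u,\tau)=c(u,\tau)+\ln(1+u)$. Suppose an isotropic codeword of energy $u$ and length $\tau M$ is sent over (1). Then $J$ is the limiting information per antenna about the codeword and channel together, and $c$ is the part about the codeword. This formula is known from rank-one matrix estimation [14], [15], where it is stated for real matrices. We derive below what we need of it.

**Lemma 1.** *The functions $c$ and $J$ are continuous and nondecreasing in each argument. Moreover $J\le u$, and $c>0$ for $u,\tau>0$. For $u,\tau>0$,*

$$\frac{\partial c}{\partial u}=\frac{u\,\alpha(u)}{1+u},\qquad \alpha(u)=1-\frac{\big([1-\tau/u^2]^+\big)^2}{1+\tau/u},\tag{6}$$

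*where $\alpha$ is nonincreasing and takes values in $(0,1]$.*

*Proof:* The branches of (5) agree at $u=\sqrt\tau$, and $c\to0$ as $\tau\to0$. Differentiation gives (6), hence $0<\partial J/\partial u\le1$. On the second branch, $\partial c/\partial\tau=y-1-\ln y\ge0$ with $y=\tau(1+u)/(u(u+\tau))$. ∎

## III. Capacity of WPCN Without Prior CSI

### A. Limits of a Single Block

Let $N=\lfloor\bar\tau M\rfloor$. Let $S$ be arbitrary side information, let $h\sim\mathcal{CN}(0,I_M)$, and let $Z$ be an $M\times N$ noise matrix, all independent. A *strategy* produces a matrix $Y$ with columns $y_t=hs_t+z_t$, where $s_t$ is a function of $(S,h,y_1,\dots,y_{t-1})$. We require $s_t=0$ after a possibly random time $T\le N$. Put $U=\sum_t|s_t|^2$, and assume $\mathbb E[\|h\|^2U]<\infty$.

For a probability density $Q$ on $\mathbb C^{M\times N}$, define

$$\Delta=\frac1M\ln\frac{p(Y|S)}{Q(Y)},\qquad \iota=\frac1M\ln\frac{p(Y|S,h)}{p(Y|S)}.\tag{7}$$

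The duality bound [16] gives $I(S;Y)\le M\,\mathbb E\Delta$. The variable $\iota$ measures what the block reveals about the channel.

**Proposition 1.** *Fix $B,\delta,\rho>0$. There are densities $Q=Q_M$, independent of the strategy, with the following properties. Outside an event whose probability tends to zero uniformly over strategies, $U\le B$ implies:*

*(a) $-\delta\le\Delta\le J(U,T/M)-\iota+\delta$;*

*(b) $\iota\ge\ln(1+U)-\delta$, and also $\iota\le\ln(1+U)+\delta$ if the symbols do not depend on $h$;*

*(c) $|\hat h^Hx|^2\le1-e^{-\iota}+\delta$, for any prescribed unit vector $x$ that is a function of $(S,Y)$.*

*In addition, uniformly over strategies and events $\mathcal B$,*

*(d) $\mathbb E[\Delta1_{\mathcal B}]\le\bar\tau\big(\mathbb P(\mathcal B)\ln(1+1/\rho)+\sqrt{2\mathbb P(\mathcal B)}\big)+2\rho(\bar\tau+\mathbb EU)+o(1)$.*

*Proof:* See Appendix A. ∎

By (a), data and channel knowledge share a single budget $J$. By (b), every transmission spends at least $\ln(1+U)$ of that budget on the channel. By (c), the amount spent limits the beamforming gain.

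### B. The Capacity Region

A *mode* is a nonnegative tuple $(\tau_k,E_k,u_k,\kappa_k)_{k=1}^K$ with $(\sum_k\tau_k,\sum_kE_k)\in\mathcal A$ and

$$\begin{aligned}\ln(1+u_k)\le\kappa_k&\le J(u_k,\tau_k)&&\text{for informed users},\\ \kappa_k&=\ln(1+u_k)&&\text{for uninformed users}.\end{aligned}\tag{8}$$

Its rates, energy surpluses, and cost are

$$r_k=J(u_k,\tau_k)-\kappa_k,\qquad d_k=\lambda_kE_k(1-e^{-\kappa_k})-u_k-p_k\tau_k,\qquad g=g\Big(\sum_k\tau_k,\sum_kE_k\Big).\tag{9}$$

Let $\mathcal D$ be the closure of the set of real triples that satisfy $\mathbf R\le\mathbb E\mathbf r$, $\mathbf b\le\mathbb E\mathbf d$, and $\Gamma\ge\mathbb Eg$ for some random mode with finitely many values. Let $\mathcal C$ be the nonnegative part of $\mathcal D$.

**Theorem 1.** *For either class of users, $\mathcal C_M$ converges to $\mathcal C$. That is, every limit point of a sequence of points of $\mathcal C_M$ lies in $\mathcal C$, and every point of $\mathcal C$ is the limit of such a sequence.*

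*Proof:* See Appendices B and C. ∎

**Remark 1.** The scheme that achieves $\mathcal C$ reverses the harvest-then-transmit order of [1], [2]. Users first send data with stored energy. The station decodes the data, reuses them as pilots, and then beamforms within the same block. Data-aided estimation is a standard receiver technique [17], and here it is part of an optimal protocol. The scheme never uses output feedback. It uses a user's channel knowledge only when $\kappa_k>\ln(1+u_k)$, in which case part of the codeword describes $h_k$.

**Corollary 1.** *Some point of $\mathcal C$ has $R_k>0$ or $b_k>0$ if and only if $\Lambda_k>1$. In that case a point with $R_k>0$ exists.*

*Proof:* Suppose $\Lambda_k\le1$. Since $\kappa_k\le u_k$, we have $-d_k\ge u_k-1+e^{-u_k}\ge0$, so $b_k=0$ on $\mathcal C$. For each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that

$$r_k\le u_k\le\varepsilon+C_\varepsilon(u_k-1+e^{-u_k})\le\varepsilon-C_\varepsilon d_k.$$

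Hence $R_k=0$ on $\mathcal C$.

Suppose $\Lambda_k>1$. Take $E_k=\bar E$, $0<u_k<\Lambda_k-1$, $\kappa_k=\ln(1+u_k)$, and all other entries zero. This *charging mode* has $d_k>0$. Mixing it with a small fraction of a mode in which only user $k$ is active and $r_k>0$ gives $R_k>0$. ∎

The same threshold can be read from the pilot-based formulas in [4], [5]. Corollary 1 shows that no protocol avoids it.

### C. Closed Forms

Define $\varphi(\Lambda)=\Lambda-1-\ln\Lambda$ for $\Lambda>1$, and $\varphi(\Lambda)=0$ otherwise.

**Theorem 2.** *Let $K=1$ and $p_1=0$, and take a fixed frame with loop gain $\Lambda$. For either class of users, the largest rate in $\mathcal C$ is*

$$C=c\big([\Lambda-1]^+,\bar\tau\big).\tag{10}$$

*In particular, $C=\varphi(\Lambda)$ when $\Lambda\le1+\sqrt{\bar\tau}$.*

*For $\Lambda>1$, the largest stored energy $b$ in $\mathcal C$ is $(\sqrt\Lambda-1)^2$ for an uninformed user. For an informed user it is $\max_{u\ge0}\{\Lambda(1-e^{-J(u,\bar\tau)})-u\}$, which equals $\varphi(\Lambda)$ when $\bar\tau\ge\ln^2\Lambda$.*

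*Proof:* See Appendix D. ∎

With perfect beamforming the user would have energy $\Lambda$ per block. At capacity it has $\Lambda-1$, so imperfect beamforming costs exactly one energy unit per block at every bandwidth. Free user CSI and free feedback recover none of this loss. For pure WET, uplink training as in [4] is asymptotically optimal for uninformed users, while informed users can do strictly better.

For the next result we drop time division. Each uplink symbol is now $y=\sum_kh_ks_k+z$, and $M\tau$ counts these symbols.

**Theorem 3.** *Allow simultaneous access. Take a fixed frame, $g_1=0$, and $p_k=0$ for all $k$. For either class of users, every limit point of achievable pairs $(\mathbf R,\Gamma)$ satisfies*

$$R_k\le f_k\,\varphi(\Lambda_k)\ \ \text{for all }k,\qquad \Gamma\ge g_0+g_2\bar E\sum_kf_k,\tag{11}$$

*for some $f_k\ge0$ with $\sum_kf_k\le1$. If $\Lambda_k\le1+\sqrt{\bar\tau}$ for all $k$, then (11) is exactly the limiting region, and serving one user per block achieves it.*

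*Proof:* See Appendix E. ∎

In this power-limited regime, spatial multiplexing, shared pilots, and common energy beams give no gain.

## IV. Energy-Efficient CSI Acquisition

By Corollary 1, we may delete the users with $\Lambda_k\le1$. We return to the general model of Section II.

**Theorem 4.** *The maximum EE converges to*

$$EE^*=\min_{\boldsymbol\mu\ge0}\ \sup_{\text{modes}}\ \frac{\sum_k(r_k+\mu_kd_k)}{g}.\tag{12}$$

*For each $\boldsymbol\mu$, the supremum may be restricted to modes with these properties:*

1. *At most one user is charged, and the station radiates either nothing or the most that $\mathcal A$ permits.*
2. *For informed users, $\kappa_k$ is the point of $[\ln(1+u_k),J(u_k,\tau_k)]$ nearest to $\ln(\mu_k\lambda_kE_k)$, where $\ln0=-\infty$.*

*Proof:* Since $r_k+d_k\le\Lambda_k$, inequality (19) of Appendix B bounds the rates in $\mathcal C_M$ uniformly for large $M$. We may also restrict $\Gamma$ to $[g_0,\max_{\mathcal A}g]$. Theorem 1 therefore gives $EE_M\to\nu:=\max_{\mathcal C}\sum_kR_k/\Gamma$.

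For every $\boldsymbol\mu$, averaging over modes shows that the supremum in (12) is at least $\nu$. Conversely, $\mathbb E[\sum_kr_k-\nu g]\le0$ whenever $\mathbb E\mathbf d\ge0$. A mixture of charging modes satisfies these constraints strictly. Lagrange duality then gives $\boldsymbol\mu\ge0$ with $\sum_k(r_k+\mu_kd_k)\le\nu g$ for all modes. This proves (12).

The ratio in (12) is linear-fractional in $(E_1,\dots,E_K)$, which ranges over a simplex, so a vertex is optimal. Finally, $-\kappa+\mu_k\lambda_kE_k(1-e^{-\kappa})$ is concave, with stationary point $\ln(\mu_k\lambda_kE_k)$. ∎

Property 2 is a water-filling rule for channel knowledge. Decoded data supply $\ln(1+u_k)$ nats per antenna without further cost. Only the user about to be charged sends explicit CSI, and only up to the water level.

**Remark 2.** Since $\mathcal C$ is convex, the EE under requirements $R_k\ge R_k^{\min}$ also converges to the corresponding maximum over $\mathcal C$, provided that $\mathcal C$ meets the requirements strictly. In the power-limited setting of Theorem 3,

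$$EE^*=\frac{\max_k\varphi(\Lambda_k)}{g_0+g_2\bar E}.$$

## V. Numerical Results

Table I evaluates (10) for $\bar\tau=4$ against two benchmarks. The first is the perfect-CSI rate $\bar\tau\ln(1+\Lambda/\bar\tau)$. The second is a three-phase frame of the type in [5], repeated in every block. A pilot of energy $u_p$ gives an estimate of quality $q=u_p/(1+u_p)$, which is used for both beamforming and combining. The usual large-array rate of this scheme is $\bar\tau\ln(1+q(\Lambda q-u_p)/\bar\tau)$, and we maximize it over $u_p$.

**Table I. Rate in nats per antenna per block**

| $\Lambda$ | 1 | 3 | 6 | 10 | 21 | 55 |
|---|---|---|---|---|---|---|
| Perfect CSI | 0.89 | 2.24 | 3.67 | 5.01 | 7.33 | 10.76 |
| Capacity (10) | 0 | 0.90 | 2.73 | 4.37 | 6.99 | 10.63 |
| Optimized pilots | 0 | 0.24 | 1.15 | 2.45 | 5.13 | 9.26 |

Near the threshold both benchmarks are far from capacity. At $\Lambda=3$, the perfect-CSI bound is 2.5 times the capacity, and the capacity is 3.7 times the pilot-based rate. All three rows use the same station energy, so the same ratios apply to their EE.

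## VI. Conclusions

We have determined the capacity region and maximum EE of a large-array WPCN in which the station must learn the channels from harvested energy. The results show when the network can sustain itself and how the channels should be acquired.

Three questions remain open: 1) the capacity at finite $M$; 2) the region under simultaneous access outside the power-limited regime; and 3) the effects of correlated fading, nonlinear harvesters, and finite batteries.

## Appendix A: Proof of Proposition 1

Here "w.h.p." means outside an event whose probability tends to zero uniformly over strategies. Random $o(1)$ terms are understood in the same way.

### 1) Two random matrix lemmas

Fix $\tau\in(0,\bar\tau]$. Let $Y'$ consist of the first $T'=\lfloor\tau M\rfloor$ columns of $Y$, and let $U'$ be the energy sent in them. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of $Y'^HY'/M$. Put $\zeta(v)=(1+v)(1+\tau/v)$, which increases for $v\ge\sqrt\tau$.

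We use the following standard facts [18]. Let $G$ have $M+O(1)$ rows, $T'$ columns, and i.i.d. $\mathcal{CN}(0,1)$ entries. The empirical spectrum of $G^HG/M$ converges to the Marchenko–Pastur law $F$, and its largest eigenvalue converges to $\zeta(\sqrt\tau)$. For $v>\sqrt\tau$,

$$\int\frac{dF(x)}{\zeta(v)-x}=\frac1{v+\tau}.\tag{13}$$

Multiplying by $\zeta'(v)$, integrating, and matching the behavior at $v=\infty$ gives

$$\mathcal L(v):=\tau\int\ln(\zeta(v)-x)\,dF(x)=\frac\tau v+\tau\ln(v+\tau)-\ln\Big(1+\frac\tau v\Big).\tag{14}$$

The next lemma shows that the outlier eigenvalue of [19] cannot be moved by choosing the symbols adaptively.

**Lemma 2.** *Fix $v>\sqrt\tau$ and $\delta>0$. W.h.p. on $\{U'\le B\}$, $U'\ge v+\delta$ implies $\sigma_1>\zeta(v)$, and $U'\le v-\delta$ implies $\sigma_1\le\zeta(v)$.*

*Proof:* Condition on $(S,h)$ and rotate $\hat h$ to the first coordinate vector. Let $w^H$ be the first row of $Y'$, and let $G$ be the remaining rows, which are pure noise. Then $Y'^HY'=ww^H+G^HG$, with $\bar w_t=\|h\|s_t+z_{1t}$.

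The sum $\sum_t\bar s_tz_{1t}$ is a martingale. If we stop it before the energy exceeds $B$, its second moment is at most $B$. Hence, on $\{U'\le B\}$,

$$\|w\|^2=M(U'+\tau+o(1)).\tag{15}$$

W.h.p., $A=(\zeta(v)I-G^HG/M)^{-1}$ is positive definite with bounded norm. In that case $\sigma_1>\zeta(v)$ if and only if $w^HAw>M$. By (15), it suffices to show that

$$w^HAw=\frac{\|w\|^2}{v+\tau}+o(M).\tag{16}$$

Write $G=G^0\operatorname{diag}(\epsilon_1,\dots,\epsilon_{T'})$, where $G^0$ has the law of $G$ and the $\epsilon_t$ are independent uniform signs. Then $A_{tj}=\epsilon_t\epsilon_jA^0_{tj}$, where $A^0$ is formed from $G^0$. By (13), $\operatorname{tr}A^0/T'=1/(v+\tau)+o(1)$. The eigenvectors of $A^0$ are Haar distributed. Concentration on the sphere, polarization, and a union bound thus show that, w.h.p., all entries of $A^0-(\operatorname{tr}A^0/T')I$ are $O(M^{-1/3})$.

Condition on such a $G^0$ and on the first noise row. By causality, $w_t$ is now a function of $\epsilon_1,\dots,\epsilon_{t-1}$. Set $w_t$ to zero as soon as $\sum_{j\le t}|w_j|^2$ exceeds $(B+\tau+1)M$. This preserves causality and, by (15), w.h.p. changes nothing on $\{U'\le B\}$. We have

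$$w^HAw=\sum_tA^0_{tt}|w_t|^2+2\operatorname{Re}\sum_t\epsilon_t\bar w_t\psi_t,\qquad \psi_t=\sum_{j<t}A^0_{tj}\epsilon_jw_j.$$

The first sum equals the right side of (16). Each $\psi_t$ is a martingale sum with quadratic variation $O(M^{1/3})$. Burkholder's inequality gives $\mathbb E|\psi_t|^4=O(M^{2/3})$, so $\mathbb E\max_t|\psi_t|^2=O(M^{5/6})$. The second sum is also a martingale, and its second moment is

$$\mathbb E\sum_t|w_t|^2|\psi_t|^2=O(M^{11/6})=o(M^2).$$

This proves (16). ∎

For $u>0$, put $\theta=u/(1+u)$. With $\gamma$ uniform on the unit sphere of $\mathbb C^{T'}$, define

$$\mathcal I_u=\frac1M\ln\mathbb E_\gamma e^{\theta\|Y'\gamma\|^2},\qquad \mathcal K(u,v)=\tau\ln\frac\tau\theta-\tau+\theta\zeta(v)-\mathcal L(v).$$

We extend $\mathcal K$ continuously to $v=\sqrt\tau$. Since $\zeta(u)=\zeta(\tau/u)$ and $\theta\zeta(u)=u+\tau$, substitution of (14) gives

$$\mathcal K\big(u,\max\{u,\tau/u\}\big)=u-c(u,\tau).\tag{17}$$

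The next lemma is a case of the rank-one spherical integral asymptotics of [20]. We include a direct proof.

**Lemma 3.** *Fix $u>0$ and $v>\sqrt\tau$. W.h.p., $\sigma_1\le\zeta(v)$ implies $\mathcal I_u\le\mathcal K(u,v)+o(1)$. If $uv>\tau$, then w.h.p. $\sigma_1\ge\zeta(v)$ implies $\mathcal I_u\ge\mathcal K(u,v)-o(1)$.*

*Proof:* The matrix $Y'$ is a rank-one perturbation of noise. By interlacing, $\sigma_2\le\zeta(\sqrt\tau)+o(1)$, and the empirical law of $\sigma_2,\sigma_3,\dots$ tends to $F$. The integral increases with each eigenvalue, so in both claims we may replace $\sigma_1$ by $\zeta(v)$.

The squared moduli of the coordinates of $\gamma$ are uniform on the simplex. Put $m_i=\theta M(\zeta(v)-\sigma_i)$, and let $\chi_i$ be independent unit exponentials. The modified integral is exactly

$$(T'-1)!\;e^{\theta M\zeta(v)}\prod_{i\ge2}m_i^{-1}\cdot\mathbb P\Big(\sum_{i\ge2}\frac{\chi_i}{m_i}\le1\Big).$$

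By Stirling's formula and (14), the factor before the probability is $e^{M(\mathcal K(u,v)+o(1))}$. This proves the first claim. By (13), $\sum_{i\ge2}1/m_i\to\tau/(\theta(v+\tau))$, which is below one when $uv>\tau$. Markov's inequality then bounds the probability away from zero. ∎

### 2) The density $Q$ and part (a)

Choose a small $\delta_0$ that divides $\bar\tau$. Let $Q$ be the uniform mixture of the following finitely many densities.

- The pure-noise density $p_0$.
- For multiples $\tau'\in(0,\bar\tau]$ and $u'\in(\sqrt{\tau'},B]$ of $\delta_0$, the density obtained by adding $\sqrt{u'}\,h'\gamma^H$ to the first $\lfloor\tau'M\rfloor$ noise columns. Here $h'\sim\mathcal{CN}(0,I_M)$ and $\gamma$ is uniform on the sphere. The ratio of this density to $p_0$ is $(1+u')^{-M}e^{M\mathcal I_{u'}}$.
- The density $Q_\infty=\mathbb E_hQ_h$. Under $Q_h$, the columns are i.i.d. $\mathcal{CN}(0,I+V_h\hat h\hat h^H)$, where $V_h=(1+\|h\|^2/M)/\rho$.

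Since $\mathbb Ee^{-M\Delta}\le1$, we have $\Delta\ge-\delta$ w.h.p. On $\{U\le B\}$, the stopping argument used for (15) gives

$$\ln\frac{p(Y|S,h)}{p_0(Y)}=\|h\|^2U+2\operatorname{Re}\sum_t\bar s_th^Hz_t=M(U+o(1)).$$

Hence $\Delta+\iota=U-M^{-1}\ln(Q/p_0)+o(1)$.

Apply Lemmas 2 and 3 to all grid points at once. Let $\tau'$ be the smallest grid value with $\tau'\ge T/M$, so that $U'=U$. If $U\le\sqrt{\tau'}+2\delta_0$, then $J(U,\tau')\ge U-2\delta_0$, and we use the component $p_0$. Otherwise, choose a grid value $u'\in(U-2\delta_0,U-\delta_0]$. Lemma 2 gives $\sigma_1>\zeta(u')$. Lemma 3 with $v=u'$ and (17) then give

$$M^{-1}\ln(Q/p_0)\ge u'-J(u',\tau')-o(1)\ge U-2\delta_0-J(U,\tau')-o(1).$$

In both cases $\Delta+\iota\le J(U,\tau')+2\delta_0+o(1)$. Part (a) follows for small $\delta_0$, because $J$ is uniformly continuous on $[0,B]\times[0,\bar\tau]$.

### 3) Parts (b) and (c)

Write $\sin^2(h,x)=1-|\hat h^H\hat x|^2$.

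**Lemma 4.** *Suppose that, given some observation, the posterior of $h$ has density $e^{j}$ with respect to the prior. Let $x\ne0$ be a function of the observation. Then, with $j$ evaluated at the true channel,*

$$\mathbb P\Big(\sin^2(h,x)<\exp\Big(-\frac{j+\sqrt M}{M-2}\Big)\Big)\le Me^{-\sqrt M}.$$

*Proof:* On this event, $e^j<e^{-\sqrt M}(\sin^2(h,x))^{-(M-2)}$. Under the prior, $\sin^2(h,x)$ has density $(M-1)y^{M-2}$ on $[0,1]$. The prior mean of $(\sin^2(h,x))^{-(M-2)}$ is therefore $M-1$. A change of measure completes the proof. ∎

For (b), realize the noise columns as unit-time increments of a complex Brownian motion $\tilde Z$. Let

$$d\tilde Y_t=v_t\,dt+d\tilde Z_t,\qquad v_t=hs_{\lceil t\rceil},\qquad 0\le t\le N.$$

Let $e^{j_t}$ be the density of the posterior of $h$ given $(S,\tilde Y_{[0,t]})$ with respect to the prior. The likelihood at time $N$ depends only on the unit-time increments, so $j_N=M\iota$.

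Put $m_t=\mathbb E[v_t\mid S,\tilde Y_{[0,t]}]$. We use the likelihood-ratio formula [21], [22, Ch. 7], which applies because $v$ is nonanticipating and $\mathbb E\int\|v_t\|^2dt<\infty$. It states that, given $S$, the log-density of $\tilde Y$ relative to noise is $2\operatorname{Re}\int m^Hd\tilde Y-\int\|m\|^2dt$. Given $(S,h)$, the same formula holds with $v$ in place of $m$. Subtraction gives

$$j_t=D_t+\xi_t,\qquad D_t=\int_0^t\|v-m\|^2,\qquad \xi_t=2\operatorname{Re}\int_0^t(v-m)^Hd\tilde Z.$$

The martingale $\xi$ has quadratic variation $2D$. With $a=M^{-1/4}$, the processes $\exp(\pm a\xi_t-a^2D_t)$ are supermartingales. Their maximal inequality shows that, w.h.p.,

$$|j_t-D_t|\le aD_t+\sqrt M\quad\text{for all }t.\tag{18}$$

The distance from $v_t$ to the complex line through $m_t$ gives

$$\dot D_t\ge|s_{\lceil t\rceil}|^2\|h\|^2\sin^2(h,m_t),$$

where any fixed direction may be used if $m_t=0$. Call $t$ *bad* if the event in Lemma 4 occurs for $(j_t,m_t)$. The expected measure of the bad times is at most $NMe^{-\sqrt M}$. W.h.p. this measure is below $1/M$, and on $\{U\le B\}$ the bad times then carry energy at most $B/M$.

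Put $\tilde D_t=(1+a)D_t/(M-2)$. At all other times, (18) gives

$$\frac d{dt}e^{\tilde D_t}\ge\frac{\|h\|^2}{M-2}\,e^{-2\sqrt M/(M-2)}\,|s_{\lceil t\rceil}|^2=(1-o(1))\,|s_{\lceil t\rceil}|^2.$$

Thus $e^{\tilde D_N}\ge1+U-o(1)$. Applying (18) again gives $\iota\ge\ln(1+U)-o(1)$.

If the symbols do not depend on $h$, the posterior given $(S,Y)$ is $\mathcal{CN}(\bar h,I/(1+U))$ for some $\bar h$. Then

$$M\iota=M\ln(1+U)-(1+U)\|h-\bar h\|^2+\|h\|^2.$$

Each of the last two terms is, up to sign, a sum of $M$ independent unit exponentials, so together they are $o(M)$. This proves (b).

By (a) and (b), $\iota$ is bounded w.h.p. on $\{U\le B\}$. Lemma 4 with $j=M\iota$ now gives (c).

### 4) Part (d)

The ratio $\Xi=p(Y|S)Q_h(Y)/(p(Y|S,h)Q_\infty(Y))$ has mean one, so $\mathbb E[1_{\mathcal B}\ln\Xi]\le1$. Since $Q_\infty$ has a fixed weight in $Q$,

$$M\Delta\le O(1)+\ln\Xi+\ln\frac{p(Y|S,h)}{Q_h(Y)}.$$

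The last term equals

$$N\ln(1+V_h)-\|\hat h^HZ\|^2+\frac{\|\hat h^HY\|^2}{1+V_h}\le N\Big(\ln\Big(1+\frac1\rho\Big)+\frac{\|h\|^2}M\Big)+2\rho\big(\|\hat h^HZ\|^2+MU\big).$$

Now use $\mathbb E\|\hat h^HZ\|^2=N$, $\mathbb E\|h\|^4\le2M^2$, and the Cauchy–Schwarz inequality. ∎

## Appendix B: Proof of the Converse in Theorem 1

For $\boldsymbol\omega,\boldsymbol\mu,\nu\ge0$, put $\Phi=\sup_{\text{modes}}\{\boldsymbol\omega\cdot\mathbf r+\boldsymbol\mu\cdot\mathbf d-\nu g\}$. The set $\mathcal D$ is closed and convex. It is also closed under decreasing $\mathbf R$ or $\mathbf b$ and under increasing $\Gamma$. By separation, it suffices to prove that, whenever $\Phi<\infty$,

$$\limsup_{M\to\infty}\ \sup_{\mathcal C_M}\ \{\boldsymbol\omega\cdot\mathbf R+\boldsymbol\mu\cdot\mathbf b-\nu\Gamma\}\le\Phi.\tag{19}$$

*Reduction to one block.* In each block, give every user its own $M\times N$ noise matrix, whose $t$-th column affects that user's $t$-th symbol. Pad the user's received columns with the unused noise columns to obtain a matrix $Y_k$.

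Choose a block $l$ uniformly at random. Let $S_k$ consist of $l$, the common randomness, all messages, all channels and noise of the other users, and the channels and noise of user $k$ before block $l$. Running the protocol forward shows that $(S_k,h_k,Y_k)$ is a strategy in the sense of Section III-A, with $T=M\tau_k$. It also shows that $(S_k,Y_k)$ determines every $Y_j$. The moment condition holds because the transmit energy $U_k$ is at most the initial charge plus the harvest so far. Define $\Delta_k$ and $\iota_k$ by (7).

Let $\Theta_k$ collect the common randomness and the messages, channels, and noise of the other users. It is independent of $W_k$. Together with the matrices $Y_{k,1},\dots,Y_{k,L}$ of user $k$ in all blocks, it determines the station's observations. Fano's inequality and the chain rule give

$$LM(R_k-o_L(1))\le\sum_{l=1}^LI(W_k;Y_{k,l}\mid\Theta_k,Y_{k,1},\dots,Y_{k,l-1})\le L\,I(S_k;Y_k).$$

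Hence $R_k\le\mathbb E\Delta_k+o_L(1)$, where $o_L(1)\to0$ as $L\to\infty$.

Total transmit energy never exceeds the initial charge plus the total harvest, and the circuit energy per block is bounded. Definition 1 therefore gives

$$b_k\le\mathbb E[H_k-U_k-p_k\tau_k]+o_L(1),\qquad \mathbb EU_k\le\Lambda_k+o_L(1).\tag{20}$$

*One beam suffices.* Let $\mathcal F$ be generated by $l$, the common randomness, the messages, all channels and noise of earlier blocks, and $Y_1,\dots,Y_K$. The likelihood of the present channels is

$$\prod_k\prod_t\exp(-\|y_{k,t}-h_ks_{k,t}\|^2).$$

Given $\mathcal F$, the $k$-th factor depends on the present channels only through $h_k$. The vectors $h_k$ are thus conditionally independent given $\mathcal F$.

Put $\Sigma_k=\mathbb E[\hat h_k\hat h_k^H\mid\mathcal F]$. For $j\ne k$,

$$\mathbb E\|\Sigma_j^{1/2}\Sigma_k^{1/2}\|^2\le\mathbb E\operatorname{tr}(\Sigma_j\Sigma_k)=\mathbb E|\hat h_j^H\hat h_k|^2=1/M.$$

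Write $\sum_k\mu_k\lambda_k\Sigma_k=VV^H$, where $V$ has blocks $(\mu_k\lambda_k\Sigma_k)^{1/2}$. Splitting $V^HV$ into diagonal and off-diagonal blocks gives

$$\Big\|\sum_k\mu_k\lambda_k\Sigma_k\Big\|\le\max_k\mu_k\lambda_k\|\Sigma_k\|+e_M,\qquad \mathbb Ee_M=O(M^{-1/2}).$$

Let $k^\circ$ attain the maximum, and put $E_k=E\,1\{k=k^\circ\}$. Let $x_k$ be a top unit eigenvector of $\Sigma_k$. These variables and $X$ are $\mathcal F$-measurable, so they are functions of $(S_k,Y_k)$. Since $\mathbb E|\|h_k\|^2/M-1|\le M^{-1/2}$,

$$\sum_k\mu_k\mathbb EH_k=\mathbb E\operatorname{tr}\Big(X\sum_k\mu_k\lambda_k\Sigma_k\Big)+o(1)\le\sum_k\mu_k\lambda_k\,\mathbb E\big[E_k|\hat h_k^Hx_k|^2\big]+o(1).$$

*Combining the bounds.* Up to vanishing terms, the expression in braces in (19) is at most $\mathbb E\Psi$, where

$$\Psi=\sum_k\Big[\omega_k\Delta_k+\mu_k\big(\lambda_kE_k|\hat h_k^Hx_k|^2-U_k-p_k\tau_k\big)\Big]-\nu g(\tau,E).$$

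Let $\mathcal B$ be the event that, for some user, $U_k>B$ or one of (a)–(c) fails. By (20) and Proposition 1, $\mathbb P(\mathcal B)\le\sum_k\Lambda_k/B+o(1)+o_L(1)$.

Outside $\mathcal B$, parts (a) and (b) show that $\iota_k$ is within $2\delta$ of a value $\kappa_k$ allowed by (8) with $u_k=U_k$. Thus $(\tau_k,E_k,U_k,\kappa_k)_k$ is a mode, and (a) and (c) give $\Psi\le\Phi+O(\delta)$.

On $\mathcal B$, we have $\Psi\le\sum_k(\omega_k\Delta_k+\mu_k\Lambda_k)$, and we apply (d). Taking $L\to\infty$, $M\to\infty$, $\delta\to0$, $B\to\infty$, and $\rho\to0$, in this order, proves (19). ∎

## Appendix C: Proof of Achievability in Theorem 1

*Choice of modes.* Fix a point of $\mathcal C$. By Corollary 1, we may delete the users with $\Lambda_k\le1$. Approximate the point by a finite mixture of modes, and add a small fraction of each user's charging mode. If the approximation error is much smaller than this fraction, then $\mathbb Ed_k>0$ for all $k$.

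By Lemma 1 and the assumptions on $\mathcal A$, a further small perturbation makes the mixture weights rational and makes $\tau_k,u_k,r_k>0$ in every mode. We use the modes in a periodic schedule.

*One block.* Fix a mode and a user, omit the user index, and let $0<\delta<r/3$. We use the Gaussian Wyner–Ziv theorem [23]. For an i.i.d. $\mathcal{CN}(0,1)$ source $h$ and decoder side information $\sqrt u\,h+z'$, with independent $z'\sim\mathcal{CN}(0,I)$, a distortion $D\le1/(1+u)$ is asymptotically attainable at any rate above $-\ln((1+u)D)$.

Take $D=e^{-\kappa}$. The user describes $h$ by an index with $\lceil e^{M(\kappa-\ln(1+u)+\delta)}\rceil$ values. If $\kappa=\ln(1+u)$, no index is sent, because linear estimation already attains $D$. This covers uninformed users.

The index and a data packet with $\lfloor e^{M(r-3\delta)}\rfloor$ values select one of at most $2e^{M(c-2\delta)}$ codewords, where $c=c(u,\tau)$. The codewords are the rows $\sqrt u\,\gamma^H$, with the vectors $\gamma$ independent and uniform on the unit sphere of $\mathbb C^{\lfloor\tau M\rfloor}$. They are drawn afresh in each block from the common randomness. The station receives $Y'$ and selects the codeword that maximizes $\|Y'\gamma\|$.

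For the transmitted codeword, $Y'\gamma=\sqrt u\,h+z'$, where $z'\sim\mathcal{CN}(0,I_M)$ is independent of $h$ and the index. Hence $\|Y'\gamma\|^2\ge M(1+u-\delta/2)$ w.h.p. Lemmas 2 and 3, with $v$ slightly above $\max\{u,\tau/u\}$, and (17) give $\mathcal I_u\le u-c+\delta/2$ w.h.p.

The other codewords are independent of $Y'$ and of the transmitted codeword. On the two events above, Markov's inequality bounds the probability that a given one of them is selected by

$$\exp\big(M\mathcal I_u-\theta M(1+u-\delta/2)\big)\le e^{-M(c-\delta)}.$$

By the union bound, the error probability tends to zero.

After correct decoding, the station has the index and the side information $Y'\gamma$. It forms an estimate $\tilde h$ and radiates energy $E_k$ along it. The user harvests at least $\lambda_kE_k(\|h\|^2-\|h-\tilde h\|^2)/M$. Decoding errors change the mean by $o(1)$, because $\|h\|^2/M$ is uniformly integrable. The mean surplus is therefore at least $d_k-o(1)$.

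*Many blocks.* Fix a large $M$. The law of the surplus does not depend on the data packets. The surpluses over successive periods are thus i.i.d. with positive mean, and consumption per period is bounded. Their partial sums have an almost surely finite infimum.

As in save-and-transmit [9], the station first radiates a fixed vector for $\lceil\sqrt L\rceil$ blocks. The resulting reserves tend to infinity in probability. A user that cannot afford a block at its start stays silent from then on, and the probability that this ever happens tends to zero. The law of large numbers gives the required final charge.

For each user and mode, the packets pass through a memoryless channel with error probability $o(1)$. By Fano's inequality, its capacity is at least $M(r-3\delta-o(1))$. Outer codes across blocks make the messages reliable. Letting $\delta$ and the approximation errors vanish slowly as $M\to\infty$ completes the proof. ∎

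## Appendix D: Proof of Theorem 2

Corollary 1 covers $\Lambda\le1$. For $\Lambda>1$, put $u^*=\Lambda-1$. Evaluate $c$, $J$, and $\alpha$ at $\bar\tau$, and put $\alpha^*=\alpha(u^*)$. The mode $(\bar\tau,\bar E,u^*,\ln\Lambda)$ has $d=0$ and $r=c(u^*)$. It remains to show that $r+\alpha^*d\le c(u^*)$ for every mode.

Put $v=e^\kappa-1$, so that $v\ge u$. By Lemma 1, $r+\alpha^*d\le F_1(u)+F_2(v)$, where

$$F_1(u)=J(u)-\alpha^*u,\qquad F_2(v)=\frac{\alpha^*\Lambda v}{1+v}-\ln(1+v).$$

On $[0,u^*]$, equation (6) gives $F_1'\ge\alpha-\alpha^*\ge0$. On $[u^*,\infty)$, we have $F_2'(v)=(\alpha^*\Lambda-1-v)/(1+v)^2\le0$.

If $v\le u^*$, raise $u$ to $v$. If $u\ge u^*$, lower $v$ to $u$. Otherwise, move both to $u^*$. None of these changes decreases the bound, so we may assume $u=v$. Now

$$(1+v)(F_1+F_2)'(v)=v\big(\alpha(v)-\alpha^*\big)+\alpha^*\,\frac{u^*-v}{1+v},$$

which has the sign of $u^*-v$. The maximum is therefore $F_1(u^*)+F_2(u^*)=c(u^*)$. This proves (10).

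The largest $b$ is the supremum of $d$ over modes. For an uninformed user it is $\max_u\{\Lambda u/(1+u)-u\}=(\sqrt\Lambda-1)^2$. For an informed user, take $\kappa=J(u,\bar\tau)\le u$. The upper bound $\Lambda(1-e^{-u})-u$ has maximum $\varphi(\Lambda)$ at $u=\ln\Lambda$, and it is attained when $\ln\Lambda\le\sqrt{\bar\tau}$. ∎

## Appendix E: Proof of Theorem 3

Achievability follows from Theorem 1 by mixing the idle mode with the single-user modes of Appendix D. For the converse, separation reduces the claim to

$$\boldsymbol\omega\cdot\mathbf R-\nu\Gamma\le\Big[\max_k\omega_k\varphi(\Lambda_k)-\nu g_2\bar E\Big]^+-\nu g_0+o(1)\tag{21}$$

for all $\boldsymbol\omega,\nu\ge0$.

Choose a random block as in Appendix B, and let $Y$ be its received matrix, padded with noise. Let $S_k$ contain the block index, the common randomness, all messages, all channels of the other users, and all earlier channels and noise. Subtract the other users' signals from $Y$ to obtain $Y_k$. Given $S_k$, the matrices $Y$ and $Y_k$ determine each other column by column. Hence Proposition 1, the bound $R_k\le\mathbb E\Delta_k+o_L(1)$, and (20) still apply.

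Using an extra independent random variable included in every $S_k$, choose a unit eigenvector $x$ of $X$ with probability proportional to its eigenvalue. If $X=0$, choose any fixed unit vector. Put $a_k=|\hat h_k^Hx|^2$ and $a_0=1-\sum_{k\ge1}a_k$. Then $\mathbb EH_k=\lambda_k\mathbb E[Ea_k]+o(1)$.

Let $x'$ be the projection of $x$ orthogonal to $\{h_j:j\ne k\}$. It is a function of $(S_k,Y_k)$. The normalized channels are asymptotically orthonormal, so

$$a_0\ge-o(1),\qquad \|x'\|^2=a_k+a_0+o(1),\qquad |\hat h_k^Hx'|^2=a_k+o(1).$$

Apply Proposition 1(c) to the direction of $x'$, or to any fixed direction if $x'=0$. When all $U_k\le B$, the $\iota_k$ are bounded w.h.p. Up to errors that vanish as $M\to\infty$ and $\delta\to0$, we obtain

$$a_0\ge0,\qquad \iota_k\ge0,\qquad a_k\le(e^{\iota_k}-1)a_0.\tag{22}$$

Suppose first that (22) holds exactly. Then $a_0>0$, since otherwise all $a_k$ would vanish. Put $a=1-a_0$. If $a>0$, concavity of the logarithm gives

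$$\iota_k\ge\ln\Big(1+\frac{a_k}{a_0}\Big)\ge-\frac{a_k}{a}\ln(1-a).$$

The function $\varphi(\Lambda)=\max_{0\le a<1}\{\Lambda a+\ln(1-a)\}$ is convex and vanishes at zero. Therefore

$$\lambda_kEa_k-\iota_k\le\frac{a_k}{a}\,\varphi(\lambda_kE)\le\frac{a_k}{a}\,\frac E{\bar E}\,\varphi(\Lambda_k).$$

Summing over $k$ yields

$$\sum_k\omega_k(\lambda_kEa_k-\iota_k)\le\frac E{\bar E}\max_k\omega_k\varphi(\Lambda_k).\tag{23}$$

This also holds when $a=0$. All variables lie in a compact set, so (23) holds up to a vanishing error when (22) does.

By (20), up to vanishing terms, $\boldsymbol\omega\cdot\mathbf R-\nu\Gamma$ is at most the expectation of

$$\sum_k\omega_k(\Delta_k-U_k+\lambda_kEa_k)-\nu g.$$

When $U_k\le B$, Proposition 1(a) and $J\le u$ give $\Delta_k-U_k\le-\iota_k+\delta$ w.h.p. Combine this with (23), bound the exceptional event by Proposition 1(d), and take limits as in Appendix B. This proves (21). ∎
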